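# A short proof of the classification of noncollapsed translators in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Haslhofer and Hershkovits proved that every noncollapsed translator in $\mathbb R^4$ is $\mathbb R\times\mathrm{Bowl}_2$, the round bowl, or one of the oval bowls of Hoffman, Ilmanen, Martín and White. We give a short proof, which also shows that an oval bowl is determined by its curvature at the tip. A two-point maximum principle shows that the difference of two translators blows down to a quadratic polynomial. Circular symmetry, the existence of a tip, and uniqueness all follow from this fact.

## 1. Introduction

A connected hypersurface $M=\partial K\subset\mathbb R^4$ is a *translator* if, after a rotation and scaling, $M_t=M+te_4$ moves by mean curvature. It is *noncollapsed* if $H>0$ and, for some $\alpha>0$, every $P\in M$ has interior and exterior tangent balls of radius $\alpha/H(P)$.

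Write $X=(x,y,z)\in\mathbb R^3$, with polar coordinates $(r,\theta)$ in the $yz$-plane. *The axis* is the line $\{r=0\}$.

The oval bowls are constructed in [HIMW, §8]. One solves the translator equation with zero boundary values on ellipsoids
$$\{\lambda^2x^2+r^2<b^2\},\qquad 0<\lambda\le1,$$
and takes a smooth local limit $g$ of $g_j-g_j(0)$, for solutions $g_j$ with $g_j(0)\to-\infty$. For each $k\in(0,\frac13)$ this gives at least one entire solution with
$$g(0)=0,\qquad Dg(0)=0,\qquad D^2g(0)=\operatorname{diag}\big(k,\tfrac{1-k}2,\tfrac{1-k}2\big).$$
We write $M_k$ for the graph of any such limit.

**Theorem.** *Up to rigid motion and scaling, every noncollapsed translator in $\mathbb R^4$ is $\mathbb R\times\mathrm{Bowl}_2$, or $\mathrm{Bowl}_3$, or $M_k$ for some $k\in(0,\frac13)$. Each $M_k$ is noncollapsed and is uniquely determined by $k$.*

### Previous proofs

The theorem is due to Choi, Haslhofer and Hershkovits [CHH1]. Their proof starts from their nonexistence theorem for wing-like flows [CHH2] and from circular symmetry, first proved by Zhu [Z]. Building on [ADS], it establishes uniform sharp asymptotics in three regions and a spectral uniqueness theorem, and then runs a continuity argument. Uniqueness for given $k$ also needs the Fredholm theory and analyticity theorem of the sequel [CHH3].

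Bamler and Lai [BL] later classified all ancient asymptotically cylindrical flows in all dimensions. This much more general result rests on high-order expansions and an induction over thresholds. Choi and Haslhofer [CH] gave a short argument for two of its three cases, leaving the oval-bowl case untouched.

### What is new

The contribution of this paper is the proof. It uses none of the results just described. It also does not use the Brendle–Choi classification, uniqueness of cylindrical tangent flows, Hamilton's Harnack inequality, or any rate of convergence to the cylinder.

In the main case, a translator is the graph of a function that looks like $r^2/2$ at large scales. Off the axis, the difference of two such functions approximately solves a heat equation. The difficulty lies near the axis, where the equation degenerates. The new ingredient, Lemma 3, shows that the difference cannot concentrate there, and it needs only a Hessian bound.

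It follows that the difference blows down to a quadratic polynomial. For symmetric solutions it therefore has at most three nodal domains. Two distinct solutions with the same tip curvature would give at least four.

Several techniques are borrowed. Doubling of variables comes from viscosity theory [CIL]. The choice of scales is standard in the study of polynomial growth, as in [CM]. Improving an almost-symmetry by moving its axis is the idea of [BC, Z]. The nodal argument at the tip is Radó's, and it is used for translators in [HIMW, CHH1]. Section 7 uses White's blow-up and strong maximum principle strategy [Wh1], as [CHH1] does.

## 2. Background

Let $B_R$ be the closed ball of radius $R$ about $0$, and put $Q=r^2/2$. For $\sigma\ge 0$ and $p\in\mathbb R^3$, not both zero, set
$$W_\sigma(p)=\sqrt{\sigma^2+|p|^2},\qquad a_\sigma(p)=I-\frac{p\otimes p}{W_\sigma(p)^2}.$$
For $\sigma>0$ consider the equation
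$$\operatorname{tr}\big(a_\sigma(Du)\,D^2u\big)=1.\tag{$E_\sigma$}$$
The graph of $u$ translates with velocity $e_4$ exactly when $u$ solves $(E_1)$. In that case $H=1/W_1(Du)$, and
$$u_\rho(X):=\rho^{-2}u(\rho X)$$
solves $(E_{1/\rho})$. Solutions are real analytic. The difference of two solutions satisfies a linear elliptic equation with no zeroth-order term, so it obeys the maximum principle.

Besides textbook elliptic and parabolic theory, we use the following results.

**(A)** [HK, Theorems 1.8 and 1.14]. An ancient noncollapsed flow is convex, sweeps out all of space, and satisfies $|\nabla^2A|\le CH^3$. In particular, a noncollapsed translator is the graph of an entire convex function. By the strong maximum principle, it is strictly convex unless it splits off a line (see [Wh1]).

**(B)** [Wa, Theorems 1.1 and 1.3]. The only entire convex translating graph in $\mathbb R^3$ is the bowl. If $u$ is an entire convex solution of $(E_1)$ on $\mathbb R^3$, then one of the following holds, with locally uniform convergence:

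* *Round case:* $u_\rho\to|X|^2/4$ as $\rho\to\infty$.
* *Cylindrical case:* every sequence $\rho_j\to\infty$ has a subsequence along which $u_{\rho_j}\to Q\circ O$, for a rotation $O$ that may depend on the subsequence.

By convexity, the convergence holds in $C^1_{\rm loc}$.

**(C)** [H, Theorem 1.2]. A noncollapsed translator whose two smallest principal curvatures satisfy $\kappa_1+\kappa_2\ge cH$, for some $c>0$, is the round bowl.

Section 7 also uses the interior estimates of [EH] and the local regularity theorem [Wh2], in the forms stated there.

**Lemma 1.** *If the graph of $u$ is a noncollapsed translator, then $0\le D^2u\le\Lambda I$ for some constant $\Lambda$.*

*Proof.* Put $W=W_1(Du)=1/H$. The evolution equation for $H$ and (A) give
$$\frac{D^2u(Du,Du)}{W^5}=-\langle e_4,\nabla H\rangle=\Delta_MH+|A|^2H\le \frac{C}{W^3}.$$
Hence $\Delta u=1+D^2u(Du,Du)/W^2\le1+C$. Since $u$ is convex, this bounds $D^2u$. ∎

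**Lemma 2.** *If $0<F(\rho)\le C\rho^\gamma$ for all large $\rho$, then there are $\rho_j\to\infty$ with $F(R\rho_j)\le2R^\gamma F(\rho_j)$ for all $R\ge1$.*

*Proof.* Choose $\rho_j\ge j$ at which $\rho^{-\gamma}F(\rho)$ is at least half of its supremum over $[j,\infty)$. ∎

## 3. Differences do not concentrate on the axis

Fix $\Lambda$ and positive numbers $\sigma_j\to0$. A *cylindrical sequence* is a sequence of entire solutions $u_j$ of $(E_{\sigma_j})$ with $0\le D^2u_j\le\Lambda I$ and $u_j\to Q$ in $C^1_{\rm loc}(\mathbb R^3)$.

**Lemma 3.** *Let $u_j,v_j$ be cylindrical sequences, and let $0<\mu_j\to0$. Let $\Omega_j$ be either $\mathbb R^3$ or a component of $\{v_j>u_j\}$, and put*
$$f_j=\mu_j^{-1}(v_j-u_j)\,\mathbf 1_{\Omega_j}.$$
*Suppose that the $f_j$ are locally uniformly bounded on $\mathbb R^3$, and that $f_j\to f$ locally uniformly on $\{r>0\}$, where $f$ is continuous on $\mathbb R^3$. Then*
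$$\limsup_j f_j(X_j)\le f(X_\infty)\qquad\text{whenever }X_j\to X_\infty .$$

*Proof.* **Step 1: a maximum principle with a small error.** Drop the index $j$ and put $w=(v-u)\mathbf 1_\Omega$. Let $U$ be an open neighborhood of a point $X_0$, contained in the unit ball about $X_0$. Let $\varepsilon>0$, and set
$$C_0=8\Lambda+6,\qquad \tau=3C_0\varepsilon.$$
Assume that $W_\sigma(Du)$ and $W_\sigma(Dv)$ are at most $\delta\le1$ at all points within distance $\tau$ of $\overline U$. We claim that
$$w(X_0)\le\max_{\partial U}\big(w-\varepsilon|X-X_0|^2\big)+\delta\tau.\tag{1}$$

The continuous function $\bar v=u+w$ equals $v$ on $\Omega$ and $u$ elsewhere. So it is $\delta$-Lipschitz along segments in the region just described. Put $\Psi(Z)=-\sigma\sqrt{\tau^2-|Z|^2}$, and let $(X,Y)$ maximize
$$G(X,Y)=\bar v(Y)-u(X)-\varepsilon|X-X_0|^2-\Psi(Y-X)$$
over $X\in\overline U$ and $|Y-X|\le\tau$. Since $\Psi$ has infinite slope at $|Z|=\tau$, we have $|Y-X|<\tau$.

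If $X\in\partial U$, then
$$w(X_0)+\sigma\tau=G(X_0,X_0)\le G(X,Y)\le w(X)+\delta\tau-\varepsilon|X-X_0|^2+\sigma\tau,$$
which gives (1). It remains to rule out $X\in U$.

Suppose $X\in U$. Let $\varphi=v$ if $Y\in\Omega$, and $\varphi=u$ otherwise. Then $\varphi$ solves $(E_\sigma)$, and $\varphi\le\bar v$ near $Y$ with equality at $Y$. So $(X,Y)$ is still a local maximum when $\bar v$ is replaced by $\varphi$.

Put $p=Du(X)$, $q=D\varphi(Y)$ and $W=W_\sigma(q)\le1$. The first-order conditions give
$$q=D\Psi(Y-X),\qquad |p-q|=2\varepsilon|X-X_0|\le2\varepsilon.$$
Direct differentiation of $\Psi$ then gives
$$D^2\Psi(Y-X)=\frac W\tau\Big(I+\frac{q\otimes q}{\sigma^2}\Big)=\frac W\tau\,a_\sigma(q)^{-1}.$$
For any $t\in\mathbb R$, the second-order condition in the directions $(t\xi,\xi)$ reads
$$D^2\varphi(Y)\le t^2\big(D^2u(X)+2\varepsilon I\big)+(1-t)^2\,\frac W\tau\,a_\sigma(q)^{-1}.\tag{2}$$

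Set $\beta=C_0\varepsilon/W=\tau/(3W)$. We have
$$\Big|\frac{p}{W_\sigma(p)}-\frac qW\Big|\le\frac{2|p-q|}W\le\frac{4\varepsilon}W.$$
The equation for $u$ and the Hessian bound therefore give
$$\operatorname{tr}\big(a_\sigma(q)(D^2u(X)+2\varepsilon I)\big)\le1+\frac{8\Lambda\varepsilon}W+6\varepsilon\le1+\beta.$$
Take the trace of (2) against $a_\sigma(q)$, use the equation for $\varphi$, and choose $t=1/(1+\beta)$. This yields
$$1\le t^2(1+\beta)+\frac{(1-t)^2}\beta=\frac{1+2\beta}{(1+\beta)^2}<1,$$
a contradiction. So (1) holds.

**Step 2: passing to the limit.** We may assume that $X_\infty$ lies on the axis. Given $\eta>0$, choose $L$ so large that on $\{|X-X_\infty|\le2\}$ we have
$$f_j-L\le f(X_\infty),\qquad f(X)-L|X-X_\infty|^2\le f(X_\infty)+\eta.$$
Fix $\delta\in(0,1)$ and apply (1) with
$$X_0=X_j,\qquad\varepsilon=L\mu_j,\qquad U=\{|X-X_j|<1,\ r<\delta/2\}.$$
This is allowed for large $j$, because $\tau\to0$ and both $W_{\sigma_j}(Du_j)$ and $W_{\sigma_j}(Dv_j)$ converge locally uniformly to $r$. We obtain
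$$f_j(X_j)\le\max_{\partial U}\big(f_j-L|X-X_j|^2\big)+3C_0L\delta.$$
On the spherical part of $\partial U$, the expression being maximized is at most $f(X_\infty)$. On the rest of $\partial U$ we have $r=\delta/2$, so $f_j\to f$ uniformly there. Hence
$$\limsup_j f_j(X_j)\le f(X_\infty)+\eta+3C_0L\delta.$$
Let $\delta\to0$, and then $\eta\to0$. ∎

## 4. Differences blow down to quadratic polynomials

**Proposition 4.** *Let $u_j,v_j$ be cylindrical sequences, let $0<\mu_j\to0$, and put $f_j=(v_j-u_j)/\mu_j$. Suppose that*
$$\limsup_j\ \max_{B_R}|f_j|\le CR^{5/2}\qquad\text{for every }R\ge1.$$
*Then a subsequence converges, locally uniformly on $\mathbb R^3$ and smoothly on $\{r>0\}$, to an element of*
$$\mathcal P=\operatorname{span}\{1,\ x,\ x^2-r^2,\ y,\ z,\ xy,\ xz\}.$$

*Proof.* **Step 1: compactness off the axis.** On compact subsets of $\{r>0\}$, for large $j$, the level set $\{u_j=s\}$ is a graph $r=V_j(x,\theta,s)$. Moreover $V_j\to\sqrt{2s}$ in $C^1_{\rm loc}$. Define $\tilde V_j$ from $v_j$ in the same way.

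The hypersurfaces $\{(X,h):u_j(X)=\sigma_jh-t\}\subset\mathbb R^4$ move by mean curvature. They are graphs over a cylinder, with radius function $V_j(x,\theta,\sigma_jh-t)$ and locally bounded gradient. So this function solves a locally uniformly parabolic equation in $(x,\theta,h,t)$ that does not depend on $j$. Interior estimates show that $V_j$ and $\tilde V_j$ converge smoothly. Hence $u_j,v_j\to Q$ smoothly on $\{r>0\}$.

The difference of the two radius functions solves a linear parabolic equation. Its ellipticity constants, and all derivatives of its coefficients, are locally bounded uniformly in $j$. By the Schauder estimates, each derivative of $V_j-\tilde V_j$ on a compact set is bounded by a constant times $\sup|V_j-\tilde V_j|$ over a larger compact set.

Since $V_j(x,\theta,u_j)=r=\tilde V_j(x,\theta,v_j)$, we have
$$(V_j-\tilde V_j)(x,\theta,u_j)=(v_j-u_j)\int_0^1\partial_s\tilde V_j\big(x,\theta,u_j+\zeta(v_j-u_j)\big)\,d\zeta.$$
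The integral converges smoothly to $1/r$. So all derivatives of $f_j$ are locally bounded on $\{r>0\}$. A subsequence converges smoothly there to a function $f$ with $|f|\le C(1+|X|)^{5/2}$.

**Step 2: the limit is in $\mathcal P$.** The function $f$ solves the linearization at $Q$ of the equation with $\sigma=0$. The function $\operatorname{tr}(a_0(p)D^2Q)=1+p_1^2/|p|^2$ has zero gradient at $p=DQ$. So the linearization is $\operatorname{tr}(a_0(DQ)D^2f)=0$, that is,
$$f_{xx}+\frac{f_r}r+\frac{f_{\theta\theta}}{r^2}=0.$$
Write the $n$-th Fourier coefficient of $f$ in $\theta$ as $r^{n^2}\phi_n(x,s)$, where $s=r^2/2$. Then
$$\partial_s\phi_n+\partial_x^2\phi_n=0,\qquad |\phi_n|\le C(1+|x|+\sqrt s)^{5/2}s^{-n^2/2}.$$
This is the heat equation with time $-s$. The interior estimate on $\{|x-x_0|\le R,\ s_0\le s\le s_0+R^2\}$ gives
$$|\partial_x^3\phi_n(x_0,s_0)|=O(R^{-1/2})\qquad\text{as }R\to\infty.$$
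Hence $\phi_n=\alpha_n+\beta_nx+\gamma_n(x^2-2s)$. Letting $s\to\infty$ with $x/\sqrt s$ fixed, the growth bound forces $\gamma_{\pm1}=0$, and $\phi_n=0$ for $|n|\ge2$. Thus $f\in\mathcal P$.

**Step 3: convergence on the axis.** Apply Lemma 3 with $\Omega_j=\mathbb R^3$, and again with $u_j$ and $v_j$ interchanged. It gives $f_j(X_j)\to f(X_\infty)$ whenever $X_j\to X_\infty$. This is locally uniform convergence on $\mathbb R^3$. ∎

## 5. Symmetry and the tip

Call an entire convex solution $u$ of $(E_1)$ *axial* if it has bounded Hessian, is invariant under rotations about the axis, and satisfies $u_\rho\to Q$ as $\rho\to\infty$.

**Proposition 5.** *Suppose the graph of $u$ is a noncollapsed translator in the cylindrical case of* (B). *Then $u$ is axial after a rigid motion of $\mathbb R^3$.*

*Proof.* It suffices to find a line of rotational symmetry. Once that line is moved to the axis, the only possible limit in (B) is $Q$.

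For a line $\ell$, let $K_\ell$ be the vector field generating rotations about $\ell$ with unit angular speed. Its sign will not matter. Put
$$E(\rho)=\min_{\ell\cap B_\rho\neq\emptyset}\ \max_{B_\rho}|K_\ell\cdot Du|.$$
If $E(\rho)=0$ for some $\rho>0$, we are done by analyticity. Suppose not.

Lemma 1 gives $E(\rho)\le C\rho^2$ for large $\rho$. Choose $\rho_j$ by Lemma 2 with $F=E$ and $\gamma=5/2$. After passing to a subsequence and rotating, $u_j:=u_{\rho_j}$ is a cylindrical sequence. Testing with the axis shows that $E_j:=\rho_j^{-2}E(\rho_j)\to0$.

For each $R\in\{1,2,4,\dots\}$, an optimal line at radius $R\rho_j$ rescales to a line $\ell_{j,R}$ that meets $B_R$ and satisfies
$$|K_{\ell_{j,R}}\cdot Du_j|\le2R^{5/2}E_j\quad\text{on }B_R.\tag{3}$$
Any limit of $\ell_{j,R}$ as $j\to\infty$ is a line of rotational symmetry of $Q$. So $\ell_{j,R}$ converges to the axis.

Parametrize the lines near the axis by $c\in\mathbb R^4$: the line passes through $(0,c_3,c_4)$ and is oriented by $(1,c_1,c_2)$. Write $K_c$ for its rotation field, and $c_{j,R}$ for the parameter of $\ell_{j,R}$. The derivative of $c\mapsto K_c\cdot DQ$ at $c=0$ is the injective linear map
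$$Tc=-c_1xz+c_2xy-c_3z+c_4y.$$
Since $Du_j\to DQ$, for any $c,c'\to0$ and $j\to\infty$ we have, locally uniformly,
$$(K_c-K_{c'})\cdot Du_j=T(c-c')+o(|c-c'|).\tag{4}$$

Put $f_{j,R}=E_j^{-1}K_{c_{j,R}}\cdot Du_j$ and $f_j=f_{j,1}$. We first check that $f_j$ has the growth required in Proposition 4. By (3) and (4) on $B_1$, the vectors $(c_{j,1}-c_{j,R})/E_j$ are bounded for each $R$. Along a diagonal subsequence, $f_j-f_{j,R}$ therefore converges locally uniformly to a polynomial $P_R$ in the range of $T$, with $P_1=0$.

By (3), $|P_{2R}-P_R|\le CR^{5/2}$ on $B_R$. These polynomials have degree at most two, so $|P_{2R}-P_R|\le CR^{1/2}S^2$ on $B_S$ for $S\ge R$. For dyadic $S$, summing over dyadic $R<S$ gives $|P_S|\le CS^{5/2}$ on $B_S$. Together with (3), this gives
$$\limsup_j\max_{B_S}|f_j|\le CS^{5/2}.$$

Let $v_j$ be $u_j$ composed with the rotation about $\ell_{j,1}$ through an angle $\alpha_j\in(0,1/j)$. Choose $\alpha_j$ so small that
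$$\Big|\frac{v_j-u_j}{\alpha_jE_j}-f_j\Big|\le\frac1j\quad\text{on }B_j.$$
Proposition 4 shows that a subsequence of $f_j$ converges locally uniformly to some $f\in\mathcal P$.

Each $f_j$ has mean zero on every circle of rotation about $\ell_{j,1}$. So $f$ has mean zero on every circle of rotation about the axis. This means that $f\in\operatorname{span}\{y,z,xy,xz\}$, say $f=T\bar c$.

For $c=c_{j,1}-E_j\bar c$, formula (4) now gives
$$K_c\cdot Du_j=E_j(f_j-f)+o(E_j)=o(E_j)\quad\text{on }B_1.$$
The line with parameter $c$ meets $B_1$ for large $j$, so this contradicts the minimality of $E_j$. ∎

Let $u\not\equiv v$ be axial, and put $w=v-u$ and $m(\rho)=\max_{B_\rho}|w|$. Both functions blow down to $Q$, so $m(\rho)=o(\rho^2)$. Proposition 4 with $\mu_j=\rho_j^{-2}m(\rho_j)$ gives the following.

**Corollary 6.** *Suppose $\rho_j\to\infty$ and $m(R\rho_j)\le2R^{5/2}m(\rho_j)$ for all $R\ge1$. Then a subsequence of $f_j(X)=w(\rho_jX)/m(\rho_j)$ converges, locally uniformly on $\mathbb R^3$ and smoothly off the axis, to a polynomial*
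$$f=\alpha+\beta x+\gamma(x^2-r^2)\qquad\text{with}\quad\max_{B_1}|f|=1.$$

**Proposition 7.** *If $u$ is axial and its graph contains no line, then $Du$ vanishes at some point of the axis.*

*Proof.* Suppose not. By symmetry, $u_x\ne0$ along the axis, so after a reflection $u(x,0,0)$ is increasing. A convex function that is bounded above on a ray is nonincreasing along all parallel rays. Hence
$$w:=u(\cdot+e_1)-u\ge0\quad\text{on }\mathbb R^3,\qquad w\not\equiv0.$$
Apply Lemma 2 and Corollary 6 to $w$. The limit $f$ is nonnegative, which forces $\gamma=\beta=0$ and $f\equiv1$.

For every fixed $X$, we then have $w(X)/m(\rho_j)=f_j(X/\rho_j)\to1$. So $w(X)=\lim m(\rho_j)$ does not depend on $X$. The convex function $u(x,0,0)$ thus has constant unit increments, so it is affine. Its graph is a line in the graph of $u$, a contradiction. ∎

## 6. Counting nodal domains

**Proposition 8.** *If $u\not\equiv v$ are axial, then $\{u\ne v\}$ has at most three components.*

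*Proof.* Suppose that $\Omega_1,\dots,\Omega_4$ are distinct components. With $w$ and $m$ as above, put
$$m_i(\rho)=\max_{B_\rho}|w|\mathbf 1_{\Omega_i}.$$
Apply Lemma 2 to $F=m^{16}m_1m_2m_3m_4$ with $\gamma=40$. All the factors are nondecreasing, so for $R\ge1$,
$$m(R\rho_j)\le2R^{5/2}m(\rho_j),\qquad m_i(R\rho_j)\le2R^{40}m_i(\rho_j).\tag{5}$$
Pass to a subsequence with $f_j\to f$ as in Corollary 6.

*Each $\Omega_i$ remains visible off the axis.* By (5), the functions
$$X\mapsto \frac{(|w|\mathbf 1_{\Omega_i})(\rho_jX)}{m_i(\rho_j)}$$
are locally uniformly bounded. Each has maximum $1$ on $B_1$. Lemma 3, with $u$ and $v$ interchanged if $w<0$ on $\Omega_i$, shows that no subsequence tends to $0$ locally uniformly on $\{r>0\}$. So, after passing to a subsequence, there are points
$$X_{i,j}\in\rho_j^{-1}\Omega_i,\qquad X_{i,j}\to X_i\in\{r>0\},\qquad i=1,\dots,4.$$

*We may assume $f(X_i)\neq0$.* Suppose $f(X_i)=0$, and say $w>0$ on $\Omega_i$; the other sign is symmetric. The formula for $f$ shows that $f$ and $Df$ have no common zero off the axis. So $\xi=Df(X_i)\ne0$.

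By $C^1$ convergence, for a small fixed $t>0$ and all large $j$, the function $f_j$ increases along the segment from $X_{i,j}$ to $X_{i,j}+t\xi$. That segment therefore stays in $\rho_j^{-1}\Omega_i$. Also $f(X_i+t\xi)>0$. So we can replace $X_{i,j}$ by $X_{i,j}+t\xi$.

*Conclusion.* The zero set of $f$ is empty, a plane, a circular cone, or a hyperboloid. So $\{f\ne0\}$ has at most three components. Two of the points, say $X_1$ and $X_2$, are then joined by a path in $\{f\neq0\}$. For large $j$, the function $f_j$ has no zero in a fixed connected neighborhood of this path. Hence $\Omega_1=\Omega_2$, a contradiction. ∎

**Lemma 9** (Radó's argument). *Let $u\not\equiv v$ be entire solutions of $(E_1)$ that are invariant under rotations about the axis. Suppose both vanish at $0$ together with their gradients. If $v_{xx}(0)\ge u_{xx}(0)$, then $\{v>u\}$ has at least two components.*

*Proof.* By analyticity, $w=v-u$ has a first nonzero homogeneous Taylor polynomial at $0$, of degree $d\ge2$. The linear equation for $w$ has principal part $\Delta$ at $0$, so this polynomial is harmonic. By symmetry it is a multiple of $|X|^dP_d(x/|X|)$, where $P_d$ is the Legendre polynomial.

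Since $P_d$ has $d$ simple zeros in $(-1,1)$, this divides the half-plane $\Pi^+=\{z=0,\ y>0\}$ into $d+1$ sectors of alternating sign. Three consecutive sectors have signs $+,-,+$. For $d\ge3$ this is automatic, and for $d=2$ it follows from $w_{xx}(0)\ge0$. So there are three short open segments $S_1,S_2,S_3\subset\Pi^+$, issuing from $0$ in this order, on which $w$ has signs $+,-,+$.

Suppose $\{w>0\}$ is connected. Join $S_1$ to $S_3$ by a path in this set that avoids the axis, and rotate each point of the path into $\Pi^+$. From this we obtain a simple closed curve $\Gamma\subset\Pi^+\cup\{0\}$ that leaves $0$ along $S_1$, returns along $S_3$, and has $w\ge0$ on it.

Near $0$, the side of $\Gamma$ not containing $S_2$ contains points with $y<0$, so it is the outside. Thus $\Gamma$ encloses points of $S_2$. Rotating the inside of $\Gamma$ about the axis gives a bounded domain with $w\ge0$ on its boundary and $w<0$ somewhere inside. This contradicts the maximum principle. ∎

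**Proposition 10.** *An axial solution $u$ with $u(0)=0$ and $Du(0)=0$ is determined by $k=u_{xx}(0)$. Moreover, $k<\frac13$.*

*Proof.* Suppose $v\not\equiv u$ is another such solution with the same $k$. By Lemma 9, each of $\{v>u\}$ and $\{u>v\}$ has at least two components. This contradicts Proposition 8.

Next let $b$ be the round bowl with its tip at the origin, so that $D^2b(0)=I/3$. By (B),
$$u_\rho-b_\rho\to (r^2-x^2)/4\quad\text{in }C^1_{\rm loc}.$$
Zero is a regular value of this limit on the unit sphere. So $\{u>b\}$ meets every large sphere about $0$ in a connected band. Every component of $\{u>b\}$ is unbounded by the maximum principle, and so meets all large spheres. Hence $\{u>b\}$ is connected, and Lemma 9 gives $k<\frac13$. ∎

## 7. The oval bowls are noncollapsed

To apply Proposition 10 to the examples of [HIMW], we need the following.

**Proposition 11.** *Every $M=M_k$ is noncollapsed.*

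*Proof.* Let $M$ be the graph of $g$, and put $q=g_r/r$.

**Step 1: gradient bounds.** We claim that
$$0\le q\le1,\qquad 0\le g_x\le xq\quad\text{for }x\ge0.\tag{6}$$
It suffices to prove this when $g$ is the Dirichlet solution on an ellipsoid $\{\Phi<0\}$, where $\Phi=(\lambda^2x^2+r^2-b^2)/2$. By uniqueness, this solution is even in $x$ and invariant under rotations about the axis.

The convex function $\Phi$ is a subsolution of $(E_1)$, since the angular direction alone contributes $1$ to the trace. Hence $\Phi\le g\le0$. On the boundary it follows that $Dg=q\,D\Phi$ with $0\le q\le1$.

The functions $g_x$ and $xg_y-yg_x$ solve the linearization of $(E_1)$. They are nonnegative on the boundaries of the parts of the ellipsoid where $x>0$ and where $x,y>0$, respectively; here we use $\lambda\le1$. The maximum principle gives $0\le g_x\le xq$ for $x\ge0$, and hence $q\ge0$.

To prove $q\le1$, regard $g$ as a smooth function of $x$ and $s=r^2/2$, so that $q=g_s$. With $N=g_{xx}+q-1$, equation $(E_1)$ becomes
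$$(1+2sq^2)N-4sqg_xq_x+2s(1+g_x^2)q_s=(1-2q)g_x^2-q.\tag{7}$$
Suppose $\max q>1$. The maximum is attained inside the ellipsoid, possibly on the axis. At that point $q_x=0$, $q_s\le0$ and $sq_s=0$, so (7) gives $N<0$. Differentiating (7) in $s$ at the same point gives
$$2q^2N+4(1+g_x^2)q_s+\Big[(1+2sq^2)q_{xx}-4sqg_xq_{xs}+2s(1+g_x^2)q_{ss}\Big]=0.$$
The bracket is nonpositive. For $s>0$ its coefficient matrix is positive definite, and for $s=0$ it equals $q_{xx}$. So the left side is negative, a contradiction. This proves (6).

**Step 2: estimates off the axis.** Regard $\nu=(Dg,-1)/W_1(Dg)$ as a vector field on $\mathbb R^4$. It is the unit normal of every $M_t$, and $\operatorname{div}\nu=H>0$. By (6),
$$0\le\nu_r\le rH,\qquad|\nu_x|\le|x|H.\tag{8}$$
For a bounded convex open set $U\subset\mathbb R^4$, the divergence theorem on the part of $U$ below $M_t$ gives the area bound
$$|M_t\cap U|\le|\partial U|.\tag{9}$$

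Let $P=(x_0,r_0,0,h_0)$ with $x_0\ge0$ and $r_0>0$. On the ball $B(P,r_0/10)$, (6) gives
$$g_y\ge\tfrac9{10}qr_0,\qquad |g_z|\le\tfrac1{10}qr_0,\qquad g_x\ge-\tfrac1{10}qr_0.$$
Hence $\nu\cdot(1,1,0,-1)\ge\frac12$ there. So in this ball each $M_t$ is a single graph of bounded slope in a fixed direction. For such flows, the interior estimates of [EH, §3] bound the curvature and all its derivatives at the scale of the ball. Using the symmetries, we get
$$|\nabla^nA|\le C_nr^{-n-1}\quad\text{on }M_t.\tag{10}$$

For $P\in M$, let $d(P)\in(0,\infty)$ be the supremum of all $d$ such that
$$|A|\le1/d\quad\text{and}\quad\nu\cdot\nu(P)\ge\tfrac12\qquad\text{on }M_t\cap B(P,d),\ \ -d^2\le t\le0.$$
The second condition makes $M\cap B(P,d)$ a single graph. So $M$ has tangent balls of radius $c\,d(P)$ on both sides at $P$. Also, (10) and the graphical property preceding it give $d(P)\ge c\,r(P)$. It remains to show that $\inf_M dH>0$.

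**Step 3: blow-up.** Suppose that $d(P_j)H(P_j)\to0$. We may assume $P_j=(x_j,r_j,0,h_j)$ with $x_j,r_j\ge0$. Put $d_j=d(P_j)$. Translate the flow by $-(x_j,0,0,h_j)$ and rescale it parabolically by $1/d_j$, obtaining flows $M^j_t$.

Since $r_j/d_j$ is bounded, a subsequence of the images of $P_j$ converges to a point $P_\infty$. By Step 2 and the definition of $d_j$, a further subsequence of the flows converges smoothly, with multiplicity one, on
$$\big(\{r>0\}\times(-\infty,0]\big)\ \cup\ \big(B(P_\infty,1)\times(-1,0]\big).$$
The limit flow $M^\infty_t$ satisfies $H\ge0$, $H(P_\infty,0)=0$ and $0\le\nu_r\le rH$.

Consider any point of the limit where $H=0$. By the strong maximum principle, $H\equiv0$ in a backward parabolic neighborhood of it. There $\nu_r=0$, so $\nu_y=\nu_z=0$ by symmetry. The flow is thus locally a static minimal product of a curve with $\mathbb R^2$, which is a piece of a hyperplane parallel to the $yz$-plane.

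Let $\Pi$ be this hyperplane at $(P_\infty,0)$. The set $\Pi\cap\{r>0\}$ is connected. Continuing first along this set and then backward in time, we find
$$\Pi\cap\{r>0\}\subset M^\infty_t\qquad\text{for all }t\le0.$$

There are no other sheets in $\{r>0\}$. To see this, note that the normal of $\Pi$ is $\lim\nu(P_j)=(n_1,0,0,n_4)$, with $n_1\ge0\ge n_4$. After passing to a subsequence, there are two cases.

* If $x_j/d_j$ is bounded, then $n_1=0$ by (8). Put $e=(0,0,0,-1)$.
* If $x_j/d_j\to\infty$, put $e=(1,0,0,-1)$. In this case any fixed rescaled ball eventually corresponds to points with $x>0$, where $\nu_x\ge0$.

In both cases $e$ is transverse to $\Pi$, and $\nu\cdot e>0$ on any fixed ball for large $j$. So a line parallel to $e$ meets $M^j_t$ at most once in that ball. Such a line in $\{r>0\}$ already meets the sheet converging to $\Pi$, which excludes any other sheet.

By (9), the flows have uniformly bounded area ratios, and the area of $M^j_t\cap\{r<\delta\}$ in a fixed ball is $O(\delta)$. Hence $M^j_t\to\Pi$ as measures, with multiplicity one, for every $t\le0$. The local regularity theorem [Wh2] says that such convergence of smooth flows to a multiplicity-one hyperplane is smooth on compact subsets of $\mathbb R^4\times(-\infty,0]$.

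Therefore $d(P_j)\ge2d_j$ for large $j$, which is absurd. ∎

## 8. Proof of the theorem

Let $M$ be a noncollapsed translator. If $M$ contains a line, it is the product of that line with a noncollapsed translator in $\mathbb R^3$. By (A) and (B), it is then $\mathbb R\times\mathrm{Bowl}_2$. Otherwise, by (A), it is the graph of an entire solution $u$ of $(E_1)$ with $D^2u>0$.

Suppose $u$ is in the round case of (B). Step 1 of Proposition 4, in spherical coordinates, shows that $u_\rho\to|X|^2/4$ smoothly near the unit sphere. The ratios $\kappa_i/H$ are the eigenvalues of $a_1(Du)D^2u$, so they tend to $0,\frac12,\frac12$ at infinity. Together with strict convexity, this gives $\kappa_1+\kappa_2\ge cH$ on $M$. By (C), $M$ is $\mathrm{Bowl}_3$.

Now consider any $M_k$ with $k\in(0,\frac13)$. It is noncollapsed by Proposition 11. Its tip curvatures show that it is neither of the two solutions just found, so it is in the cylindrical case. Since it is symmetric about the axis, it is the graph of an axial function. By Proposition 10, it depends only on $k$.

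Finally, suppose $u$ is in the cylindrical case. By Propositions 5 and 7, after a rigid motion $u$ is axial with $u(0)=0$ and $Du(0)=0$. Strict convexity and Proposition 10 give $k:=u_{xx}(0)\in(0,\frac13)$. Proposition 10 then gives $M=M_k$. ∎
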